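\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\btd{\bar b\to\bar d}
\def\bts{\bar b\to\bar s}
\def\ok{\overline{K}}
\def\tG{\tilde\Gamma}
\def\cU{{\cal U}}
\def\cP{{\cal P}}
\def\ep{\varepsilon}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf $V_{td}/V_{ts}$ FROM CP-VIOLATING TWO-BODY $B$ DECAY RATES}
\bigskip
\centerline{\bf ABSTRACT}
\medskip
\begin{quote}
In the U-spin limit, $|V_{td}/V_{ts}|^2$ equals a ratio of CP-violating rates,
such as $\Gamma(B_{sH}\to K^+K^-)/\Gamma(B_{dH}\to\pi^+\pi^-)$, where $H$
denotes the heavy mass eigenstate. No decay diagram is neglected, and the matrix
elements of all penguin operators drop out to all orders in SU(3) breaking. The
relation is the only one of its kind. U-spin alone cannot remove the first-order
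breaking which remains. For colour-favoured decays with measured form factors we
estimate this breaking at 4\%, and at about 1\% for a pair of decays free of $W$
exchange. For the phase of $V_{td}/V_{ts}$ we derive a relation among
$B\to J/\psi P$ decays in which penguin pollution cancels together with its
first-order SU(3) breaking.
\end{quote}
\medskip
\leftline{\qquad PACS codes: 11.30.Er, 11.30.Hv, 12.15.Hh, 13.25.Hw}
\newpage

The element $V_{td}$ of the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{CKM} is
known only through loop processes and unitarity. The $B^0$ and $B_s$ mass
differences, combined with lattice QCD, give \cite{PDG}
\beq \label{eqn:mix}
r\equiv|V_{td}/V_{ts}|=0.207\pm0.001\pm0.003~.
\eeq
The ratio can also be inferred from $|V_{us}|$ and two angles of the unitarity
triangle. Gronau and Rosner \cite{GR} proposed to obtain $r^2$ directly, by
dividing the rate of a penguin-dominated hadronic $\btd$ decay by that of a
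$\bts$ partner. Their relations omit $u$ and $c$ quark penguins, which they put
at 10--30\% of the amplitude, and in some cases annihilation and electroweak
penguin terms. They also require control of SU(3) breaking in the penguin
amplitude itself.

This last requirement has proved troublesome. The rate ratios have been
calculated in QCD factorization \cite{Alguero}, but the data on
$K^{*0}\ok^{*0}$ disagree with the calculation by 4.4 standard deviations. The
longitudinal fractions are 0.60 for $B^0$ and 0.16 for $B_s$ \cite{LHCbKst}, so
that the longitudinal and transverse rate ratios would give values of $r$
differing by a factor of 2.8.

In this Letter we show that $r^2$ is given by a different ratio of rates, from
which the penguin operators are absent. We prove that this ratio is unique, and
that U-spin cannot eliminate its residual first-order correction. We then
identify decays for which that correction is small. Finally we show that the
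phase of $V_{td}/V_{ts}$, unlike its modulus, can be protected against
first-order breaking.

Several earlier studies are close to ours. Fleischer \cite{RF} used the U-spin
pair $B^0\to\pi^+\pi^-$, $B_s\to K^+K^-$ to determine CKM angles, and Gronau
\cite{MG} proved that U-spin partners have opposite direct CP rate differences.
That one CKM term can be projected out of a time-dependent rate is known from
Refs.~\cite{LSS,DMV}. In particular, our Eq.~(\ref{eqn:single}) is equivalent to
identities of Descotes-Genon, Matias and Virto \cite{DMV}, who calculate the
surviving amplitude for penguin modes in order to extract angles. Fleischer,
Jaarsma and Vos \cite{FJV} normalize $\pi^+\pi^-$ and $K^+K^-$ to semileptonic
decays. Their hadronic ratio still contains penguin operators, and they assign
it an error of 7\%. We use the projection and the normalization of these authors.
To our knowledge the relation for $r$, the statements on its optimality, and the
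relation for the phase have not been given before.

Let $\lambda_p^q=V_{pb}^*V_{pq}$, with $q=d,s$. The effective Hamiltonian for
$\bar b\to\bar q$ transitions is \cite{BBL}
$$
H_q=\lambda_u^qQ^u_q+\lambda_c^qQ^c_q-\lambda_t^qQ^{\rm pen}_q+{\rm h.c.}
$$
Here $Q^u_q$ and $Q^c_q$ are the current-current operators with a $u\bar u$ or a
$c\bar c$ pair, and $Q_q^{\rm pen}$ is the sum of QCD penguin, electroweak
penguin and dipole operators. Wilson coefficients and $G_F$ are included in the
operators. Eliminating $\lambda_c^q$ by unitarity, we have
\beq \label{eqn:ham}
H_q=\lambda_t^q\cP_q+\lambda_u^q\cU_q+{\rm h.c.}~,\qquad
\cU_q=Q_q^u-Q_q^c~,\quad \cP_q=-Q_q^c-Q_q^{\rm pen}~.
\eeq
The operator $\cU_q$ contains no penguin operator. Because the $u$ and $c$ loops
enter with opposite signs, it generates none under renormalization.

We choose the phases of the $d$ and $s$ fields so that both $\lambda_t^q$ are
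positive, and write
$$
\lambda_t^q=t_q>0~,\qquad \lambda_u^q=x_q+iy_q~,\qquad t_d/t_s=r~.
$$
Orthogonality of the first and third rows of $V$, multiplied by $V_{ub}^*V_{tb}$,
reads $\lambda_u^dt_d+\lambda_u^st_s=-|V_{ub}V_{tb}|^2$. Its imaginary and real
parts are
\beq \label{eqn:unit}
y_dt_d=-y_st_s\equiv J~,\qquad x_dt_d+x_st_s=-|V_{ub}V_{tb}|^2~,
\eeq
where $J$ is the Jarlskog invariant \cite{CJ}.

Standard Model mixing amplitudes are proportional to $(\lambda_t^q)^2$ and are
real in this convention. The mass eigenstates are therefore the CP eigenstates
$(B_q\pm\overline B_q)/\sqrt2$, with $\overline B_q={\rm CP}\,B_q$. We neglect
the corrections to this statement, and CP violation in kaon mixing, all of which
are of order $10^{-3}$ or less.

Consider a decay $B\to f$ induced by $H_q$, with amplitude $A$. Let $\bar A$ be
the amplitude for $\overline B\to{\rm CP}\,f$. In terms of the full hadronic
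matrix elements $p=\langle f|\cP_q|B\rangle$ and $u=\langle f|\cU_q|B\rangle$,
$$
A=t_qp+(x_q+iy_q)u~,\qquad \bar A=t_qp+(x_q-iy_q)u~.
$$
The combinations $a_\pm=(A\pm\bar A)/\sqrt2$ are
\beq \label{eqn:apm}
a_+=\sqrt2\,(t_qp+x_qu)~,\qquad a_-=\sqrt2\,iy_qu~.
\eeq
If $B=B_q$ and $f$ is a CP eigenstate without net flavour, $a_-$ is the amplitude
for the mass eigenstate of the opposite CP to decay to $f$. It is the analogue of
the $K_L\to\pi\pi$ amplitude.

We denote a rate divided by phase space by $\tG$, and put $\xi=\bar A/A$. A
time-dependent measurement gives the CP-averaged rate
$\tG=(|A|^2+|\bar A|^2)/2$ and
$$
C=\frac{1-|\xi|^2}{1+|\xi|^2}~,\qquad
S=\frac{2\,{\rm Im}\,\xi}{1+|\xi|^2}~,\qquad
D=\frac{2\,{\rm Re}\,\xi}{1+|\xi|^2}=\pm\sqrt{1-C^2-S^2}~.
$$
For CP-even $f$, $C$ and $S$ are the usual asymmetries and
$D=-A^{\Delta\Gamma}$. By Eqs.~(\ref{eqn:unit}) and (\ref{eqn:apm}) the
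CP-violating rate is
\beq \label{eqn:single}
\tG_-\equiv|a_-|^2=\tG\,(1-D)=2J^2|u|^2/t_q^2~.
\eeq

Now let unprimed quantities refer to a $\btd$ decay, and primed quantities to the
$\bts$ decay obtained from it by interchanging all $d$ and $s$ quarks. Dividing
Eq.~(\ref{eqn:single}) for the two decays, we obtain our main result:
\beq \label{eqn:main}
\frac{\tG_-'}{\tG_-}=\frac{\tG'\,(1-D')}{\tG\,(1-D)}
=\left|\frac{V_{td}}{V_{ts}}\right|^2\left|\frac{u'}{u}\right|^2~.
\eeq
For $m_s=m_d$ the interchange is a symmetry of QCD and QED which takes $\cU_d$
into $\cU_s$, so that $u'=u$. The ratio is then $r^2$, whatever the sizes and
strong phases of tree, penguin, annihilation and rescattering terms. For
$m_s\ne m_d$, Eq.~(\ref{eqn:main}) still holds, and it requires no relation
between $p$ and $p'$.

Note that the $\bts$ rate now stands in the numerator, contrary to
Ref.~\cite{GR}. The reason is that $|y_q|$ is the height of a unitarity triangle
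with base $t_q$, and the two triangles have the same area. Examples are listed in
Table 1. For two vector mesons the relation holds in each transversity state.

\begin{table}
\caption{Pairs of decays obeying Eq.~(\ref{eqn:main}). $T$ is the colour-favoured
tree, $P_{uc}$ the difference of $u$ and $c$ loops, and $E$ the sum of terms in
which the spectator is annihilated by $\cU_q$.}
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
$\btd$ & $\bts$ & Terms in $u$ & CKM input \\ \hline
$B^0\to K^0\ok^0$ & $B_s\to K^0\ok^0$ & $P_{uc},~E$ & none \\
$B^0\to K^{*0}\ok^{*0}$ & $B_s\to K^{*0}\ok^{*0}$ & $P_{uc},~E$ & none \\
$B^0\to\pi^+\pi^-$ & $B_s\to K^+K^-$ & $T,~P_{uc},~E$ & none \\
$B^0\to\rho^+\rho^-$ & $B_s\to K^{*+}K^{*-}$ & $T,~P_{uc},~E$ & none \\
$B_s\to K^{*-}\pi^+$ & $B^0\to\rho^-K^+$ & $T,~P_{uc}$ & $\Phi$ \\ \hline
\end{tabular}
\end{center}
\end{table}

The derivation also covers strange final states, provided the phase of $\xi$ can
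be measured through a $K_S$. Define
\beq
\Phi=\arg\left(-\frac{V_{ts}V_{ud}}{V_{td}V_{us}}\right)\simeq\beta+\beta_s~.
\eeq
In the standard convention $V_{ud}$ and $V_{us}$ are positive, kaon mixing is
real, and $V_{td}/V_{ts}=-re^{-i\Phi}$. For $B_q$ decaying through
$\bar b\to\bar q'$, the mixing factor is then $\lambda_t^q/\lambda_t^{q*}$ and
the ratio of decay amplitudes is $\xi\,\lambda_t^{q'*}/\lambda_t^{q'}$. Their
product is the observed interference parameter, with the CP eigenvalue removed:
\beq \label{eqn:zeta}
\zeta=\xi\quad(q=q')~,\qquad
\zeta=e^{-2i\Phi}\xi\quad(B^0,~\bts)~,\qquad
\zeta=e^{2i\Phi}\xi\quad(B_s,~\btd)~.
\eeq
Thus $\Phi$ is the only additional input. For the last line of Table 1, $\zeta$
is obtained from the Dalitz plots of $B_s\to K_S\pi^+\pi^-$,
$B^0\to K_S\pi^+\pi^-$ and $B^0\to K^+\pi^-\pi^0$ and their conjugates
\cite{Dalitz}.

We can also give the complete correction to the ratio of CP-averaged rates used
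in Ref.~\cite{GR}. In the U-spin limit $p'=p$ and $u'=u$. Using
Eq.~(\ref{eqn:unit}) and $x_d/y_d=-\cot\alpha$ in Eq.~(\ref{eqn:apm}), we find
\beq \label{eqn:tri}
a_+'=(a_+-i\kappa a_-)/r~,\qquad a_-'=-ra_-~,
\eeq
$$
\kappa\equiv\frac{rx_s-x_d}{y_d}
=(1+r^2)\cot\alpha-\frac{r^2|V_{ub}V_{tb}|^2}{J}~.
$$
Since $|a_\pm|^2=\tG(1\pm D)$ and ${\rm Im}(a_+^*a_-)=-\tG S$, it follows that
\beq \label{eqn:avg}
r^2\,\frac{\tG'}{\tG}=\frac{1+D}{2}-\kappa S+(\kappa^2+r^4)\frac{1-D}{2}~.
\eeq
In Ref.~\cite{GR} the right-hand side is replaced by one. It is in fact fixed by
the asymmetries of the $\btd$ decay and by $\kappa\simeq\cot\alpha-0.02$, which
is small because $\alpha$ is near $90^\circ$. Unlike Eq.~(\ref{eqn:main}),
however, Eq.~(\ref{eqn:avg}) relies on $p'=p$.

Let us ask whether any other ratio of rates for a U-spin pair is free of hadronic
parameters. Any linear combination of $\tG$, $\tG C$, $\tG S$ and $\tG D$ is a
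Hermitian form $v^\dagger(s+b\sigma_2)v$ in $v=(a_+,-ia_-)^T$, with $s$ real and
symmetric and $b$ real. Suppose that two nonzero forms with constant coefficients
satisfy
$$
v'^\dagger(s'+b'\sigma_2)v'=F(V)\,v^\dagger(s+b\sigma_2)v
$$
for all $p$ and $u$, and for an open set of CKM matrices. By Eq.~(\ref{eqn:tri}),
$v'=Nv$ with $N$ real and $\det N=-1$. The antisymmetric part of the condition is
therefore $-b'=Fb$. The symmetric part is
\beq
N^Ts'N=\begin{pmatrix} s'_{11}/r^2 & \kappa s'_{11}/r^2-s'_{12}\\
\kappa s'_{11}/r^2-s'_{12} & \kappa^2s'_{11}/r^2-2\kappa s'_{12}+r^2s'_{22}
\end{pmatrix}=Fs~.
\eeq
Ratios of entries of this matrix must stay constant as $\kappa$ is varied at
fixed $r$. The ratio of the 12 and 11 entries does not, unless $s'_{11}=0$. The
ratio of the 22 and 12 entries then requires $s'_{12}=0$. Two cases remain:

1) If $s'_{22}\ne0$, only $s_{22}$ is nonzero in $s$, and $F$ is proportional to
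$r^2$. The condition $-b'=Fb$ forces $b=b'=0$. This is Eq.~(\ref{eqn:main}).

2) If $s'_{22}=0$, then $b'\ne0$, $F$ is a nonzero constant, and $s=0$. Both
forms are multiples of the direct CP rate difference. This is Gronau's relation
\cite{MG}, which carries no CKM information.

Hence, up to normalization, Eq.~(\ref{eqn:main}) is the only exact
proportionality of this type which measures a CKM parameter.

One might still hope to cancel the breaking in $u'/u$ by combining many decays,
as is done in second-order sum rules for charm \cite{GGPS}. Let $\ep$ be the
breaking parameter. Symmetry tells us only that terms of order $\ep^n$ in the
matrix elements of the doublets $\cP_q$ and $\cU_q$ contain at most $n$
insertions of the strange quark mass \cite{GHLR}. Suppose that on this basis some
function of $|V_{us}|$, $|V_{cb}|$ and of any observables in decays induced by
$H_d$ and $H_s$ were equal to $r+{\cal O}(\ep^2)$, locally uniformly in the CKM
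and hadronic parameters. Mass and width differences are treated here as measured
constants.

Take a second CKM matrix $\hat V=V+{\cal O}(\ep)$ with the same $|V_{us}|$,
$|V_{cb}|$ and $\Phi$, but with $\hat r=r(1+\ep)$. It is obtained by moving the
apex of the unitarity triangle almost along the side $V_{td}V_{tb}^*$. Assign to
it the matrix elements of
\beq \label{eqn:hat}
\hat\cU_q=\frac{y_q}{\hat y_q}\,\cU_q~,\qquad
\hat\cP_q=\frac{t_q}{\hat t_q}\,\cP_q
+\frac{x_q-\hat x_qy_q/\hat y_q}{\hat t_q}\,\cU_q~.
\eeq
Substitution shows that $\hat t_q\hat\cP_q+(\hat x_q+i\hat y_q)\hat\cU_q
=t_q\cP_q+(x_q+iy_q)\cU_q$. Since the coefficients in (\ref{eqn:hat}) are real,
every $\bar A$ is unchanged as well as every $A$. So is every $\zeta$, because
$\Phi$ is fixed.

Moreover, the transformation (\ref{eqn:hat}) is a $2\times2$ matrix $1+\ep K_q$,
and $K_q=K_d+\delta_{qs}(K_s-K_d)$. The first term redefines the symmetric
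amplitudes, and the second is one mass insertion on the $\bar q$ line. The new
matrix elements thus obey the same symmetry expansion as the old ones. Our
function would have to equal both $r$ and $r(1+\ep)$ up to ${\cal O}(\ep^2)$,
which is impossible.

We conclude that every determination of $r$ based on U-spin alone has a
first-order error. The proof, which extends the reparametrization argument of
Refs.~\cite{LSS,BS} to broken symmetry, also applies to SU(3) when only the
triplet parts of the operators are kept. It shows that the correction called
$p_1'$ in Ref.~\cite{GR} cannot be cancelled by any choice of penguin modes.
Isospin analyses of tree decays are not affected, since they exploit the
different isospin content of $\cU_q$ and $\cP_q$.

The first-order error must therefore be made small by dynamics. Here
Eq.~(\ref{eqn:main}) has an advantage: $u$ and $u'$ can be colour-favoured tree
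amplitudes, even though $B_s\to K^+K^-$ itself is dominated by penguins. For
$\pi^+\pi^-$ and $K^+K^-$ we write
\beq \label{eqn:fact}
\left|\frac{u'}{u}\right|=\frac{f_K}{f_\pi}\;
\frac{m_{B_s}^2-m_K^2}{m_B^2-m_\pi^2}\;
\frac{F_0^{B_sK}(m_K^2)}{F_0^{B\pi}(m_\pi^2)}\;(1+\delta)~.
\eeq
The ratio of form factors can be measured in semileptonic decays near $q^2=0$,
where $V_{ub}$ cancels \cite{FJV}. In QCD factorization \cite{BBNS} the remainder
$\delta$ is of order $\ep\alpha_s$ or $\ep\Lambda/m_b$.

In contrast to the results above, the size of $\delta$ can only be estimated. In
Table 2 we follow the assumptions of Ref.~\cite{FJV}, which allow 20\% breaking
in each nonfactorizable term. The largest error there comes from the difference
of $u$ and $t$ penguins. Our amplitude contains $P_{uc}$ instead. This quantity
is free of the endpoint divergences of factorization, and amounts to 1--3\% of a
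colour-favoured amplitude \cite{DMV}. Its size can be checked by measuring
$\tG_-(B^0\to K^0\ok^0)$. For $T$ and $E$ we keep the errors of Ref.~\cite{FJV}.
The error for $E$ is supported by $B^0\to K^+K^-$, which proceeds only through
such terms. The inequality $\tG_-\le2\tG$ and the branching ratio
$7.8\times10^{-8}$ limit its $|u|$ to about 0.14 of that for $\pi^+\pi^-$.

The term $E$ is absent for $B_s\to K^{*-}\pi^+$ and $B^0\to\rho^-K^+$, since in
these decays $\cU_q$ contains no field of the spectator's flavour.
Eq.~(\ref{eqn:fact}) then applies with the vector meson form factors $A_0$ and
the corresponding kinematic factors. The estimated nonfactorizable error becomes
comparable to the theoretical error in Eq.~(\ref{eqn:mix}).

\begin{table}
\caption{Estimated nonfactorizable SU(3) breaking in the ratio of hadronic
amplitudes. Errors from form factors and from the $\rho$ and $K^*$ widths are not
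included. The entries for $T$ and the loops in the last column are carried over
from the pseudoscalar case.}
\begin{center}
\begin{tabular}{|l|c|c|c|} \hline
 & Ref.~\cite{FJV} & \multicolumn{2}{c|}{Eq.~(\ref{eqn:main})} \\
Source & $KK/\pi\pi$ & $KK/\pi\pi$ & $\rho K/K^*\pi$ \\ \hline
$T$ & 1\% & 1\% & 1\% \\
Penguin loops & 5\% & 0.6\% & 0.6\% \\
$E$ & 4\% & 4\% & absent \\ \hline
Sum in quadrature & 7\% & 4\% & 1.2\% \\ \hline
\end{tabular}
\end{center}
\end{table}

Eq.~(\ref{eqn:main}) can already be applied to data. LHCb finds \cite{LHCbKK}
$$
C=-0.320\pm0.038~,\qquad S=-0.672\pm0.034\qquad(B^0\to\pi^+\pi^-)~,
$$
$$
C'=0.172\pm0.031~,\qquad S'=0.139\pm0.032\qquad(B_s\to K^+K^-)~.
$$
The measured $A^{\Delta\Gamma}$ fixes $D'>0$. We take $D<0$, the sign for which
the two decays have comparable penguin-to-tree ratios \cite{NSV}. Then
$1-D'=0.0248\pm0.0071$ and $1-D=1.67\pm0.04$.

The remaining inputs are those of Ref.~\cite{FJV}. The branching ratios
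$(26.6\pm2.2)\times10^{-6}$ and $(5.12\pm0.19)\times10^{-6}$, with factors 1.03
for phase space and 1.06 for the $B_s$ width difference, give
$\tG'/\tG=5.7\pm0.5$. Hence $r|u'/u|=0.291\pm0.044$, neglecting correlations.
With $f_K/f_\pi=1.193$ and the sum rule value $1.12\pm0.11$ for the form factor
ratio, Eq.~(\ref{eqn:fact}) gives $|u'/u|=1.37$, and
\beq \label{eqn:num}
|V_{td}/V_{ts}|=0.21\pm0.03_{\rm exp}\pm0.02_{\rm form~factors}\pm0.01_\delta~.
\eeq
(The other sign of $D$ would give 0.48.) No CKM parameter has been used as input.
The result agrees with Eq.~(\ref{eqn:mix}), although in the same data the ratio
of direct CP rate differences, which does depend on $p$ and $p'$, is
$-2.8\pm0.5$ instead of $-1$ \cite{NSV}. The precision is still far from that of
Eq.~(\ref{eqn:mix}). Errors of 0.004 on $C'$ and $S'$ would reduce their
contribution to 2\% of $r$.

We turn finally to the phase $\Phi$. It was held fixed in the argument leading to
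Eq.~(\ref{eqn:hat}), and we now show that it can indeed be protected. Consider
$B\to J/\psi P$, with $P$ a neutral member of the pseudoscalar octet. In existing
SU(3) analyses \cite{Jung,LR,DFM} the pollution by $V_{ub}$ terms is removed in
the symmetry limit, and its first-order breaking remains as an error. That error
may already exceed the statistical precision of the correction \cite{LHCbrho}.

We assume isospin symmetry and, as in Ref.~\cite{DFM}, keep only the SU(3)
triplet parts of $\cP_q$ and $\cU_q$. This omits terms in which the spectator is
annihilated at the weak vertex while the $J/\psi$ is produced from gluons. They
can be constrained by $B_s\to J/\psi\pi^0$ and by isospin asymmetries \cite{LR}.

Let $i$ be the flavour of the spectator and $j$ that of the antiquark in
$\bar b\to\bar j$. Let $M$ be the traceless flavour matrix of $P$, and
$m={\rm diag}(0,0,1)$. To first order the most general form of the pair $(p,u)$
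is
\beq \label{eqn:su3}
(p,u)=h_0M_{ij}+\ep\left[h_1(Mm)_{ij}+h_2(mM)_{ij}
+h_3\delta_{ij}{\rm Tr}(mM)\right]~,
\eeq
where each $h_n=(p_n,u_n)$ is an arbitrary pair of complex numbers. The term
$h_3$ includes $\eta$--$\eta'$ mixing. For the $\eta$ one has
$M={\rm diag}(1,1,-2)/\sqrt6$. Dividing by $M_{ij}$, which cancels in $\xi$, we
obtain Table 3.

\begin{table}
\caption{Matrix elements for $B\to J/\psi P$ to first order in SU(3) breaking.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline
Label & Decay & Transition & $(p,u)/M_{ij}$ & $\zeta/\xi$ \\ \hline
$dK$ & $B^0\to J/\psi K^0$ & $\bts$ & $h_0+\ep h_1$ & $e^{-2i\Phi}$ \\
$s\eta$ & $B_s\to J/\psi\eta$ & $\bts$ & $h_0+\ep(h_1+h_2+h_3)$ & 1 \\
$d\pi$ & $B^0\to J/\psi\pi^0$ & $\btd$ & $h_0$ & 1 \\
$d\eta$ & $B^0\to J/\psi\eta$ & $\btd$ & $h_0-2\ep h_3$ & 1 \\
$sK$ & $B_s\to J/\psi\ok^0$ & $\btd$ & $h_0+\ep h_2$ & $e^{2i\Phi}$ \\ \hline
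\end{tabular}
\end{center}
\end{table}

Let $w_q$ be the product $A\bar A$ for $\bar b\to\bar q$, evaluated at
$(p,u)=h_0$. Differentiating $\xi=\bar A/A$, we see that a shift $\ep h_n$ changes
$\ln\xi$ by
$$
2i\ep\,t_qy_q\,(u_0p_n-p_0u_n)/w_q~.
$$
By Eq.~(\ref{eqn:unit}) this equals $\ep\ell_n/w_d$ for $q=d$ and
$-\ep\ell_n/w_s$ for $q=s$, with the same $\ell_n=2iJ(u_0p_n-p_0u_n)$. Table 3
then gives, up to ${\cal O}(\ep^2)$,
\begin{align*}
L_s&\equiv\ln\frac{\zeta_{dK}}{\zeta_{s\eta}}
=-2i\Phi+\ep\,\frac{\ell_2+\ell_3}{w_s}~,\\
L_d&\equiv\frac12\ln\frac{\zeta_{d\pi}}{\zeta_{sK}}
+\frac12\ln\frac{\zeta_{d\eta}}{\zeta_{sK}}
=-2i\Phi-\ep\,\frac{\ell_2+\ell_3}{w_d}~,
\end{align*}
with all logarithms taken on the same branch. The breaking terms cancel in a
weighted average:
\beq \label{eqn:phase}
\Phi=\frac i2\;\frac{L_s+\omega L_d}{1+\omega}+{\cal O}(\ep^2)~,\qquad
\omega=\frac{w_d}{w_s}~.
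\eeq

Since $L_s-L_d={\cal O}(\ep)$, the weight is needed only in the symmetry limit.
From $A\bar A=(a_+^2-a_-^2)/2$ and Eq.~(\ref{eqn:tri}),
$$
\omega=\frac{r^2(1-z^2)}{(1-i\kappa z)^2-r^4z^2}~,\qquad
z=\frac{a_-}{a_+}=\frac{1-\zeta_{d\pi}}{1+\zeta_{d\pi}}~.
$$
Here $r$ and $\kappa$ follow with sufficient accuracy from Eq.~(\ref{eqn:main}),
from $\Phi\simeq iL_s/2$, and from $|V_{us}|$ and $|V_{cb}|$. For small pollution
$\omega\simeq|V_{cd}/V_{cs}|^2\simeq0.05$, but no expansion in the pollution has
been made. The remainder in Eq.~(\ref{eqn:phase}) is the doubly
Cabibbo-suppressed pollution multiplied by $\ep^2$ rather than by $\ep$. The
right-hand side must be real to this order, which tests the assumptions. The
price is that time-dependent asymmetries are needed for both $J/\psi\eta$ modes.

In summary, the CP-violating rates of two U-spin partners are in the ratio
$|V_{td}/V_{ts}|^2$, with no correction from loops or annihilation in the
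symmetry limit and no dependence on penguin operators away from it. No other
exact proportionality between their rates measures a CKM parameter, and U-spin
alone cannot remove the remaining first-order error. With measured form factors
we estimate that error at 4\% for $K^+K^-$ and $\pi^+\pi^-$, and at about 1\% for
$\rho^-K^+$ and $K^{*-}\pi^+$. Present data give $|V_{td}/V_{ts}|=0.21\pm0.04$.
The phase of $V_{td}/V_{ts}$ follows from five $J/\psi P$ modes with an SU(3)
error of second order.

\end{document}
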